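\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Super-rigidity by counting negative squares]
{A short proof of super-rigidity for CR embeddings into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\bC^{n+1}$ be a Levi-nondegenerate hypersurface of signature
$l$ that embeds into the hyperquadric $Q^{N_0}_l$, where $N_0-n<l$.
Baouendi, Ebenfelt and Huang proved that, apart from one exceptional case,
the embedding of $M$ into $Q^N_l$ is then unique up to automorphisms of
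$Q^N_l$, for every $N\ge N_0$. We give an elementary, self-contained proof.
It consists in rescaling a matrix of Taylor coefficients and counting the
negative eigenvalues of the limit.
\end{abstract}

\maketitle

\section{Introduction}

The rigidity of holomorphic mappings between spheres goes back to Poincar\'e
and to Alexander \cite{A}. By work of Webster \cite{W}, Faran \cite{Fa} and
Huang \cite{Hu}, it persists between spheres of different dimensions as long
as the codimension is small. Baouendi and Huang \cite{BH} found that no
bound on the codimension is needed between hyperquadrics of the same
positive signature. Baouendi, Ebenfelt and Huang \cite{BEH} extended this
super-rigidity to hypersurfaces that admit one embedding of small
codimension into a hyperquadric. The purpose of this paper is to give a
short proof of their theorem.

The \emph{signature} of a connected Levi-nondegenerate hypersurface
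$M\subset\bC^{n+1}$, $n\ge1$, is the smaller of the numbers of positive and
of negative eigenvalues of its Levi form. For $0\le l\le N/2$ we equip
$\bC^{N+2}$ with the Hermitian form
\[
\langle\zeta,\eta\rangle:=-\sum_{j=0}^{l}\zeta_j\bar\eta_j
+\sum_{j=l+1}^{N+1}\zeta_j\bar\eta_j .
\]
Its null lines make up the hyperquadric $Q^N_l\subset\bC\bP^{N+1}$, and
$\Aut(Q^N_l)$ is the group of projective transformations preserving $Q^N_l$.
For $N\ge N_0$, let $L\colon\bC\bP^{N_0+1}\to\bC\bP^{N+1}$ be the embedding
$[\zeta]\mapsto[\zeta:0]$. The result to be proved is the following.

\begin{Thm}[{\cite[Theorem 1.1]{BEH}}]\label{t:main}
Let $M\subset\bC^{n+1}$ be a connected, real-analytic, Levi-nondegenerate
hypersurface with signature $l\le n/2$. When $l=n/2$, suppose that $M$ is
nowhere locally biholomorphically equivalent to $Q^n_{n/2}$. Let $U$ be a
connected open neighborhood of $M$, let $N\ge N_0$, and let
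$f_0\colon U\to\bC\bP^{N_0+1}$ and $f\colon U\to\bC\bP^{N+1}$ be holomorphic
mappings such that
\[
f_0(M)\subset Q^{N_0}_l,\quad f_0(U)\not\subset Q^{N_0}_l,\qquad
f(M)\subset Q^N_l,\quad f(U)\not\subset Q^N_l .
\]
If $N_0-n<l$, then $f=T\circ L\circ f_0$ for some $T\in\Aut(Q^N_l)$.
\end{Thm}

The proof in \cite{BEH} uses the pseudohermitian and Chern--Moser
connections to compare, by induction, the covariant derivatives of the
second fundamental forms of $f_0$ and $f$. It then lowers the codimension of
$f$ as in \cite{EHZ1} and applies the rigidity theorem of \cite{EHZ2}. It
also relies on lemmas from \cite{Hu} and \cite{BH} and on the transversality
theorem of \cite{BER}. Ebenfelt and Shroff \cite{ES} carried that method
over to targets of larger signature. When the source is itself a
hyperquadric, simpler arguments were given by Gao and Ng \cite{GN}.

None of these results is used below. We pull back the Hermitian forms of the
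two targets and obtain two defining functions of $M$. After a normalization,
their quotient is $\pm(1+b)$, where $b$ has no pure terms. If $b\not\equiv0$,
a rescaling exhibits $2l+1$ negative squares in a function that visibly has
at most $(l+1)+(N_0-n)\le 2l$ of them. Hence $b\equiv0$, and the rest is
linear algebra.

\begin{Rem}
The closest earlier argument we know is that of Huang, Zhang and Zhu
\cite{HZZ}. To prove a Hopf lemma, they isolate the lowest weighted term of
the factor in the mapping equation, combine the Heisenberg dilation with a
hyperbolic dilation of the target, and apply \cite{BH} to the limit. The
rescaling in Lemma \ref{l:two} is of a similar kind. Its particular feature
is that the transversal variable has weight $3$ instead of $2$, which makes
the limit split into two blocks.
\end{Rem}

\begin{Rem}
Several other ingredients are known, although we prove all of them. The two
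cases of Lemma \ref{l:one} that we use are generic transversality
\cite{BER} and a form of \cite[Lemma 2.2]{BEH}, which comes from \cite{BH}.
A related bound for the rank of a multiple of a power is in \cite{DL}. The
normal form for $f_0$ in Proposition \ref{p:normal} is that of
\cite[Proposition 1.2]{EHZ2}. The removal of pure terms, and the passage from
equal norms to a linear isometry, are ideas of Calabi \cite{Ca}. For the use
of Hermitian coefficient matrices in CR geometry, see D'Angelo \cite{Da}.
\end{Rem}

\section{Two lemmas on negative squares}

We write $Z=(z,w)\in\bC^n\times\bC$ and denote the Euclidean norm by
$\|\cdot\|$. A real-valued real-analytic germ
$h=\sum h_{\alpha\beta}Z^\alpha\bar Z^\beta$ at $0$ determines the Hermitian
form $\sum h_{\alpha\beta}c_\alpha\bar c_\beta$ on finitely supported
sequences $c=(c_\alpha)$. Let $\nu(h)$ be the supremum of the dimensions of
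the subspaces on which this form is negative definite. We say that a function
is \emph{written with $m$ negative squares} if it equals
$\|\varphi\|^2-\|\psi\|^2$, where $\varphi$ and $\psi$ are finite vectors of
holomorphic functions and $\psi$ has $m$ components. This last property does
not depend on coordinates. We shall use two simple facts.

\smallskip
(A) \emph{If $h$ is written with $m$ negative squares, then $\nu(h)\le m$.
Equality holds if the components of $(\varphi,\psi)$ are linearly
independent. A polynomial $h$ can be written with $\nu(h)$ negative
squares.}

Indeed, the form of $h$ is $\|\varphi[c]\|^2-\|\psi[c]\|^2$, where
$\varphi[c]:=\sum\varphi_\alpha c_\alpha$ for
$\varphi=\sum\varphi_\alpha Z^\alpha$. It is nonnegative where $\psi[c]=0$,
and in the independent case $c\mapsto(\varphi[c],\psi[c])$ is onto. For the
last statement, diagonalize the finite matrix $(h_{\alpha\beta})$.

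\smallskip
(B) \emph{If there are real numbers $e_\alpha$ such that
$t^{e_\alpha+e_\beta}h_{\alpha\beta}\to h^0_{\alpha\beta}$ as $t\to0^+$, for
all $\alpha,\beta$, then $\nu(h)\ge\nu(h^0)$.}

Indeed, the rescaled forms are congruent to the original one, and negative
definiteness on a fixed finite-dimensional subspace is an open condition on
finitely many coefficients.

\begin{Lem}\label{l:one}
Let $S$ be a real-analytic hypersurface in a domain
$\Omega\subset\bC^{n+1}$. Assume that its Levi form has, at each point,
exactly $s$ eigenvalues of one sign and $s'\ge s$ of the other, the rest being
zero. Let $h\not\equiv0$ be written with $m$ negative squares on $\Omega$ and
vanish on $S$. Then $m\ge s+1$. If $m=s+1$ and $s'\ge1$, then $dh\ne0$ on a
dense open subset of $S$.
\end{Lem}

\begin{proof}
Divide $h$ locally by the highest possible power of a real-analytic defining
function $\varrho$ of $S$. This shows that every nonempty open subset of $S$
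contains a point $p$ near which $h=B\varrho^k$, with $k\ge1$, $B$
real-analytic and $B(p)\ne0$. Give $z,\bar z$ weight $1$ and $w,\bar w$
weight $2$. As usual, we may choose $\varrho$ and holomorphic coordinates
centered at $p$ so that $\varrho$ agrees, up to terms of weight at least $3$,
with
\[
P:=\im w-\sum_{j=1}^{s}|z_j|^2+\sum_{j=s+1}^{s+s'}|z_j|^2 .
\]
By (A), and by (B) with $e_\alpha=\wt Z^\alpha-k$, we have
$m\ge\nu(h)\ge\nu(B(p)P^k)$.

Now $P=\|y\|^2-\|x\|^2$, where
\begin{align*}
x&=(x_0,\dots,x_s):=\bigl(\tfrac12(w-i),z_1,\dots,z_s\bigr),\\
y&=(y_0,\dots,y_{s'}):=\bigl(\tfrac12(w+i),z_{s+1},\dots,z_{s+s'}\bigr).
\end{align*}
Consequently,
\[
P^k=\sum_{|\gamma|+|\delta|=k}(-1)^{|\gamma|}
\frac{k!}{\gamma!\,\delta!}\,|x^\gamma y^\delta|^2 .
\]
The functions $x^\gamma y^\delta$ here are linearly independent, because a
homogeneous polynomial in $(x,y)$ that vanishes on the hyperplane
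$y_0-x_0=i$ is zero. By (A), $\nu(B(p)P^k)$ is therefore either the number of
minus signs or the number of plus signs in this sum.

If $k=1$, these numbers are $s+1$ and $s'+1$. If $k\ge2$, the $(s+1)(s'+1)$
monomials $x_jy_{j'}y_0^{k-2}$ carry a minus sign, and the $s+s'+2$ monomials
$x_jx_0y_0^{k-2}$ and $y_{j'}y_0^{k-1}$ carry a plus sign. Thus $m\ge s+1$ in
all cases, and $m>s+1$ if $k\ge2$ and $s'\ge1$. So $m=s+1$ and $s'\ge1$ force
$k=1$, that is, $dh(p)\neq0$.
\end{proof}

From now on we write
\[
q:=-\sum_{j=1}^{l}|z_j|^2+\sum_{j=l+1}^{n}|z_j|^2,\qquad r:=\im w+q .
\]
Note that $\nu(r)=l+1$ and $\nu(-r)=n-l+1\ge l+1$. The second lemma is the
heart of the proof.

\begin{Lem}\label{l:two}
Let $1\le l\le n/2$. Let $\phi$ be a vector of holomorphic germs at $0$
without constant or linear terms, and let $b(Z,\bar Z)\not\equiv0$ be a
real-valued real-analytic germ with $b(Z,0)\equiv0$. Then
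\[
h:=r+b\,(r+\|\phi\|^2)
\]
satisfies $\nu(\eps h)\ge2l+1$ for both signs $\eps=\pm1$.
\end{Lem}

\begin{proof}
This time give $z,\bar z$ weight $1$ and $w,\bar w$ weight $3$. The part of
lowest weight in $r+\|\phi\|^2$ is then $q$. Let $a\ne0$ be the part of lowest
weight in $b$, and let $d$ be the weight of the real polynomial $aq$. Then
\begin{equation}\label{e:split}
h=r+aq+(\text{terms of weight}>d).
\end{equation}
Since $b$ is real and $b(Z,0)\equiv0$, each monomial of $a$ contains both a
holomorphic and an antiholomorphic variable. Hence $aq$ contains only
monomials $Z^\alpha\bar Z^\beta$ with $|\alpha|,|\beta|\ge2$, and $d\ge4$.
Put
\[
e_\alpha:=\wt Z^\alpha-\frac{d_\alpha}{2},\qquad
d_\alpha:=\begin{cases}
3&\text{if } Z^\alpha\in\{1,w\},\\
2&\text{if } Z^\alpha\in\{z_1,\dots,z_n\},\\
d&\text{if } |\alpha|\ge2.
\end{cases}
\]
Then $e_\alpha+e_\beta=0$ for every monomial of $r$ and of $aq$. For the
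remaining terms in \eqref{e:split} we have $e_\alpha+e_\beta>0$, because
$d_\alpha,d_\beta\le d$. The matrices of $r$ and $aq$ occupy disjoint sets of
rows and columns, so (B) gives
\[
\nu(\eps h)\ge\nu(\eps r+\eps aq)=\nu(\eps r)+\nu(\eps aq)
\ge l+1+\nu(\eps aq).
\]
Finally, the nonzero polynomial $\eps aq$ vanishes on the hypersurface
$\{q=0\}$ in the domain $\{(z,w)\colon z\ne0\}$. The Levi form of this
hypersurface at $(z,w)$ is the restriction of $q$ to the $q$-orthogonal
complement of the null vector $z$, extended by zero in the $w$-direction. It
has $l-1$ negative and $n-l-1$ positive eigenvalues. Hence $\nu(\eps aq)\ge l$
by (A) and Lemma \ref{l:one}.
\end{proof}

\section{Preliminary normalizations}

By a \emph{lift} of a mapping into $\bC\bP^{N+1}$ we mean a local holomorphic
mapping into $\bC^{N+2}\setminus\{0\}$ that induces it.

\begin{Pro}\label{p:normal}
Let $M$, $f_0$ and $f$ be as in Theorem $\ref{t:main}$. Then $N_0\ge n$, and
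there are a point $p\in M$, holomorphic coordinates $Z=(z,w)$ centered at
$p$, lifts $F$ of $f_0$ and $G$ of $f$, and a sign $\eps=\pm1$ such that
\begin{equation}\label{e:normal}
\langle F,F\rangle=r+\|\phi\|^2,\qquad
\langle G,G\rangle=\eps(1+b)\langle F,F\rangle .
\end{equation}
Here $\phi$ is a vector of $N_0-n$ holomorphic functions without constant or
linear terms, and $b$ is real-valued and real-analytic with $b(Z,0)\equiv0$.
\end{Pro}

\begin{proof}
Take any lifts $F$ and $G$ on a small ball centered on $M$. The functions
$\rho:=\langle F,F\rangle$ and $\sigma:=\langle G,G\rangle$ vanish on $M$ and
are written with $l+1$ negative squares. Neither vanishes identically, by the
hypotheses on $f_0(U)$ and $f(U)$ and the connectedness of $U$. By Lemma
\ref{l:one}, with $s=l$ and $s'=n-l$, there is a point $p\in M$ near which both
are defining functions of $M$.

The Gram matrix of the vectors $F(p),F_{Z_1}(p),\dots,F_{Z_{n+1}}(p)$ is the
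bordered Hessian
\[
\begin{pmatrix}0&\rho_{\bar Z_k}(p)\\
\rho_{Z_j}(p)&\rho_{Z_j\bar Z_k}(p)\end{pmatrix}.
\]
Since $\partial\rho(p)\neq0$, this matrix is congruent to the direct sum of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and the Levi form
of $M$ at $p$. So these vectors are a basis of a nondegenerate subspace
$E\subset\bC^{N_0+2}$ on which the form has at least $l+1$ negative
eigenvalues. On all of $\bC^{N_0+2}$ it has only $l+1$. Hence it has exactly
$l+1$ on $E$, and $E^\perp$ is positive definite, of dimension $N_0-n\ge0$.

Choose orthonormal coordinates on $E^\perp$, and linear coordinates
$\zeta_0,\dots,\zeta_{n+1}$ on $E$ in which the null vector $F(p)$ is
$(1,0,\dots,0)$ and the form is
$\im(\zeta_{n+1}\bar\zeta_0)+q(\zeta_1,\dots,\zeta_n)$. After dividing $F$ by
its $\zeta_0$-component, we may write $F=(1,z,w;\phi)\in E\oplus E^\perp$. The
value and the first derivatives of $F$ at $p$ are still a basis of $E$. Thus
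$Z=(z,w)$ is a system of coordinates centered at $p$, and $\phi$ has no
constant or linear terms. This gives the first identity in \eqref{e:normal}.

In these coordinates $\langle G,G\rangle=A(Z,\bar Z)\langle F,F\rangle$, with
$A$ real-valued and real-analytic and $A(0,0)\ne0$. Let $\eps$ be the sign of
$A(0,0)$, and divide $G$ by the holomorphic function $A(Z,0)/|A(0,0)|^{1/2}$.
Then the second identity holds with
\[
1+b=\frac{A(Z,\bar Z)\,A(0,0)}{A(Z,0)\,A(0,\bar Z)},
\]
and $b(Z,0)\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We keep the notation of Proposition \ref{p:normal} and first show that the
two defining functions coincide.

\begin{Pro}\label{p:equal}
Under the hypotheses of Theorem $\ref{t:main}$, we have
$\langle G,G\rangle=\langle F,F\rangle$.
\end{Pro}

\begin{proof}
Note that $l>N_0-n\ge0$. By \eqref{e:normal},
\[
\eps\bigl(r+b\,(r+\|\phi\|^2)\bigr)=\langle G,G\rangle-\eps\|\phi\|^2 .
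\]
The right-hand side is written with at most $(l+1)+(N_0-n)\le2l$ negative
squares. By (A) and Lemma \ref{l:two}, it follows that $b\equiv0$.

Suppose that $\eps=-1$, so that $\langle G,G\rangle=-r-\|\phi\|^2$. The
matrices of $r$ and $\|\phi\|^2$ occupy disjoint sets of rows and columns.
Hence
\[
l+1\ge\nu(\langle G,G\rangle)=(n-l+1)+\nu(-\|\phi\|^2).
\]
This forces $l=n/2$ and $\phi\equiv0$. Near $p$, the hypersurface $M$ is then
given by $r=0$, which is the equation of $Q^n_{n/2}$ in an affine chart. That
case was excluded, so $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:main}$]
Append $N-N_0$ zeros to $F$, so that it becomes a lift of $L\circ f_0$.
Polarizing the identity of Proposition \ref{p:equal}, we obtain
\begin{equation}\label{e:polar}
\langle G(Z),G(Z')\rangle=\langle F(Z),F(Z')\rangle
\end{equation}
for $Z,Z'$ in a small ball about $0$. Let $V_F,V_G\subset\bC^{N+2}$ be the
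linear spans of the values of $F$ and $G$ on this ball. The form has $l+1$
negative eigenvalues on each of them. Otherwise, by diagonalizing it there,
we could write $r+\|\phi\|^2$ with at most $l$ negative squares, contrary to
Lemma \ref{l:one}. Thus $V_F$ and $V_G$ both contain maximal negative definite
subspaces of $\bC^{N+2}$. It follows that $V_F^\perp$ and $V_G^\perp$ are
positive definite, and hence that $V_F$ and $V_G$ are nondegenerate.

By nondegeneracy, a finite sum $\sum c_jF(Z^{(j)})$ is zero if and only if it
is orthogonal to every $F(Z')$, and likewise for $G$. In view of
\eqref{e:polar}, the assignment $F(Z)\mapsto G(Z)$ therefore extends to a
linear isometry of $V_F$ onto $V_G$. The complements $V_F^\perp$ and
$V_G^\perp$ are positive definite and of equal dimension, so it extends further
to an isometry of $\bC^{N+2}$. The induced $T\in\Aut(Q^N_l)$ satisfies
$f=T\circ L\circ f_0$ near $p$, and hence on the connected set $U$.
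\end{proof}

\begin{Rem}
The count in Proposition \ref{p:equal} leaves no room to spare. Let
$1\le l<n/2$, write $z=(z',z'')\in\bC^l\times\bC^{n-l}$, and let $M$ be given
near $0$ by $r+\|wz'\|^2=0$. We have
\[
(1+|w|^2)(r+\|wz'\|^2)
=\im\bigl(w\,\overline{(1-w^2)}\bigr)+q+\|wz''\|^2+\|w^2z'\|^2 .
\]
In suitable linear coordinates, $(1,z,w;wz')$ and $(1-w^2,z,w;wz'',w^2z')$
therefore define embeddings of $M$ into $Q^{n+l}_l$ and $Q^{2n}_l$. They are
not related as in Theorem \ref{t:main}, since $1+|w|^2$ is not the squared
modulus of a holomorphic function. So the conclusion can fail when $N_0-n=l$.
\end{Rem}

\end{document}
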